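\documentclass[11pt, oneside]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Pol}{\mathcal{P}}
\newcommand{\Tube}{\mathcal{T}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}

\title{Jackson's theorem on arbitrary compact sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct nonnegative polynomial shape functions of degree $n$ on an arbitrary compact set $K\subset\R^d$. They sum to one and are concentrated on balls of radius $O(n^{-1}\log^4 n)$ in Dubiner's metric, with constants independent of $K$. The main application is a pair of direct and inverse theorems which determine, on every compact set, the exponent of uniform polynomial approximation of a function from its local smoothness. The shape functions also yield a geometric description of norming sets, up to the same logarithmic factor.

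A logarithmic loss cannot be avoided. We give a compact set in $\R^3$ on which the direct theorem requires a factor $\log n$, and on which the functions with approximation order $\alpha\in(0,1]$ are not the Lipschitz class of any metric.
\end{abstract}

\maketitle

\section{Introduction}
\label{S_Intro}

Let $K\subset\R^d$ be nonempty and compact, let $\|\cdot\|$ be the supremum norm on $K$, and let $\Pol_n$ consist of the restrictions to $K$ of real polynomials of total degree at most $n$. Dubiner \cite{Dub} attached to $K$ the metric
\begin{equation}\label{E_rho}
\rho(x,y):=\sup\Bigl\{\frac{|\arccos p(x)-\arccos p(y)|}{k}\ \Big|\ k\ge 1,\ p\in\Pol_k,\ \|p\|\le 1\Bigr\}.
\end{equation}
Fix $A>0$ and put $\delta_n:=Cn^{-1}\log^4n$, where $C$ depends only on $d$ and $A$. For each $n\ge2$ we construct a finite set $\Xi\subset K$ and a map $a:\Xi\times K\to\R$ with four properties:
\begin{itemize}
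\item {\em reproduction of constants:} $\sum_{\xi\in\Xi}a(\xi,x)=1$ for all $x\in K$;
\item {\em positivity:} $a(\xi,x)\ge0$;
\item {\em locality:} $\sum_{\rho(\xi,x)>\delta_n}a(\xi,x)\le n^{-A}$ for all $x\in K$;
\item {\em regularity:} each $a(\xi,\cdot)$ belongs to $\Pol_n$.
\end{itemize}
No assumption is made on $K$. It may be a domain with rough boundary, a piece of a singular variety, or a fractal.

Write $E_n(f):=\inf_{p\in\Pol_n}\|f-p\|$, and let $\Lip_\alpha(\rho)$ be the class of functions satisfying $|f(x)-f(y)|\le M\rho(x,y)^\alpha$ for some $M$. A consequence of the construction is that, for every compact set and $0<\alpha<1$,
\begin{equation}\label{E_main}
E_n(f)=O(n^{-\alpha})
\quad\Longrightarrow\quad
f\in\Lip_\alpha(\rho)
\quad\Longrightarrow\quad
E_n(f)=O\Bigl(\Bigl(\frac{\log^4n}{n}\Bigr)^{\alpha}\Bigr).
\end{equation}
The first implication is Bernstein's classical argument. The second is the new one. With a higher order modulus of smoothness, both extend to all $\alpha>0$. We also prove that the factor $\log^4 n$ in \eqref{E_main} cannot be replaced by $o(\log n)$ when $d\ge3$.

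\subsection{The Jackson--Bernstein problem}
On $[-1,1]$ one has $\rho(x,y)=|\arccos x-\arccos y|$, and the theorems of Jackson and Bernstein give \eqref{E_main} without the logarithm. It is a long-standing problem to find a corresponding description of polynomial approximation on general sets in several variables.

The available answers depend on the geometry of the set. Ragozin \cite{Rag} proved direct theorems on compact manifolds. Matching direct and inverse theorems are due to Ditzian and Totik \cite{DT} for simple polytopes, to Totik \cite{Tot1,Tot2} for all convex polytopes and for algebraic domains, and to Dai and Prymak \cite{DP1} for $C^2$ domains. Certain disconnected subsets of the line are treated by Andrievskii \cite{And}.

The closest earlier work is \cite{Dub}, where $\rho$ was introduced as a common language for such results, and where direct and inverse theorems were proved under additional geometric hypotheses. On convex bodies, Dai and Prymak \cite{DP2} obtain well localized polynomials from a doubling property of a variant of $\rho$. We know of no earlier direct theorem in the metric $\rho$ for all compact sets, or even for all Lipschitz domains.

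Our results answer the general question in two parts. The exponent of approximation is determined by local smoothness in the metric $\rho$ on every compact set (Theorems \ref{T_Jackson} and \ref{T_higher}). An exact description, as on the interval, is impossible in general, whatever metric is used (Theorem \ref{T_example} and Corollary \ref{C_nometric}). We do not determine the best power of the logarithm, which lies between $1$ and $4$ for $d\ge 3$, and we do not know whether any loss occurs for $d\le2$.

\subsection{Norming sets and shape functions}
The four properties listed above are patterned on those of the generalized local polynomial reproductions of Hangelbroek, Rieger and Wright \cite{HRW}, which build on \cite{JSW,Wen}. In that scheme, a Markov inequality and a doubling inequality show that dense sets are norming. Hahn--Banach duality then produces stable local weights on finitely many points, and a partition of unity assembles these into regular shape functions. We use this passage from norming sets to stable weights in Proposition \ref{P_norming}(2).

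In the metric $\rho$, the Markov inequality holds on every compact set by definition. The difficulty is that no doubling inequality is available, and that the shape functions must now be polynomials. We use the Markov inequality on a dense set $\Xi$ to localize a family of Shepard functions \cite{She}, the simplest moving least squares shape functions. These are holomorphic functions of a large number of bounded polynomials. Duality reduces their approximation on $K$ to approximation on a finite set. On a finite set, a halving argument takes the place of doubling (Proposition \ref{P_reduction}).

This last step has discrete ancestors. Every function on $N$ points of $\{0,1\}^m$ agrees there with a polynomial of degree at most $\log_2N$, as one sees by repeatedly passing to the smaller half of the set. Wigderson and Yehudayoff \cite{WY} developed a stable form of this halving for population recovery. The potential that we use to measure progress is that of the weighted majority algorithm \cite{LW}.

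\subsection{Outline}
Section \ref{S_Background} collects the facts we need about duality and about $\rho$. Section \ref{S_Reduction} proves the degree reduction on finite sets, and section \ref{S_Main} constructs the shape functions. Section \ref{S_Applications} contains the direct and inverse theorems, together with consequences for norming sets and local polynomial reproductions. The example is given in section \ref{S_Example}.

\section{Geometric Background}
\label{S_Background}

\subsection{Background}
For real $k\ge0$ we set $\Pol_k:=\Pol_{\lfloor k\rfloor}$, so that $\dim\Pol_k\le(k+1)^d$. A finitely supported real function $\nu$ is regarded as the functional $\nu(f)=\sum_x\nu(x)f(x)$, with norm $\|\nu\|_1=\sum_x|\nu(x)|$. The indicator function of a point $x$ is $\mathbf{1}_x$.

\subsubsection{Duality}
We use the following standard consequence of the theorems of Hahn--Banach and Carath\'eodory; see \cite{RS}.

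\begin{lemma}\label{L_duality}
Let $X$ be a compact metric space, let $V\subset C(X)$ be a finite dimensional space of real functions, and let $f\in C(X)$ be real. There is $\nu$, supported on at most $\dim V+1$ points, with $\|\nu\|_1\le1$, $\nu|_V=0$ and $\nu(f)=\dist(f,V)$.
\end{lemma}

In particular, if $f$ can be approximated from $V$ within $\eta$ on each set of at most $\dim V+1$ points, then $\dist(f,V)\le\eta$.

\subsubsection{The Dubiner metric}
Linear polynomials separate points, so $\rho$ is a metric, and $\rho\le\pi$. Degrees above $k$ contribute at most $\pi/k$ to \eqref{E_rho}, and the unit ball of $\Pol_k$ is equicontinuous. Hence $\rho$ is continuous and induces the usual topology on $K$. We write $B(x,t):=\{y\in K\mid\rho(x,y)\le t\}$. Because the cosine is $1$-Lipschitz, we have the Markov inequality
\begin{equation}\label{E_Markov}
|p(x)-p(y)|\le k\,\rho(x,y)\,\|p\|,\qquad p\in\Pol_k .
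\end{equation}

\subsection{Separation of points}
The next lemma is a converse to \eqref{E_Markov}. A version based on Chebyshev polynomials appears in \cite[Section 3.1]{PV}.

\begin{lemma}\label{L_separation}
If $\ell>0$ and $\rho(x,y)>1/\ell$, then there is $q\in\Pol_{7\ell}$ with $\|q\|\le1$ and $q(y)-q(x)\ge\frac12$.
\end{lemma}

\begin{proof}
Choose $k\ge1$ and $p\in\Pol_k$ with $\|p\|\le1$ so that $\theta=\arccos p(x)$ and $\theta'=\arccos p(y)$ satisfy $\Delta:=|\theta-\theta'|>k/\ell$. Define $\psi(s)=\min(1,|s-\theta|/\Delta)-\frac12$ on $[0,\pi]$, and extend it to an even $2\pi$-periodic function. Its Lipschitz constant is at most $1/\Delta$.

By the Jackson--Favard inequality \cite[Chapter 7]{DL}, $\psi$ lies within $\pi/(2l\Delta)$ of a trigonometric polynomial of degree less than $l$. We may take this polynomial to be even, and write it as $S(\cos s)$ with $S$ algebraic. For $l=\lceil 2\pi/\Delta\rceil$ the error is at most $\frac14$. Thus $q=S\circ p$ has degree at most $2\pi k/\Delta<7\ell$, and it satisfies $\|q\|\le\frac34$, $q(x)\le-\frac14$ and $q(y)\ge\frac14$.
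\end{proof}

\section{Degree reduction and preliminary results}
\label{S_Reduction}

This section concerns the cube $[-1,1]^m$ and does not involve $K$.

\subsection{A smoothing operator}

\begin{lemma}\label{L_smoothing}
Let $0<w\le\frac18$ and $0<\epsilon\le\frac1{10}$. There is a positive linear operator $J$ from $C([-1,1])$ to the univariate polynomials of degree at most $k$, where $k\le Cw^{-1}\log\frac1{w\epsilon}$ and $C$ is absolute, such that
\begin{enumerate}
\item $J1=1$, and $J$ maps $t\mapsto t$ to $t\mapsto\lambda t$ for some $\lambda\in[\frac12,1]$;
\item if $0\le g\le1$ and $g$ vanishes on $[t-w,t+w]\cap[-1,1]$, then $Jg(t)\le\epsilon$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $l=\lceil2\pi/w\rceil$, $b=\lceil\log_2(2\pi l/\epsilon)\rceil$ and
$$\kappa_0(s)=\Bigl(\frac{\sin(ls/2)}{l\sin(s/2)}\Bigr)^{2b}.$$
This is an even, nonnegative trigonometric polynomial of degree $k=b(l-1)$. For $w\le|s|\le\pi$ we have $\kappa_0(s)\le(\pi/(lw))^{2b}\le4^{-b}$. For $|s|\le1/(lb)$ we have $\kappa_0(s)\ge(1-\frac1{24b^2})^{2b}\ge\frac12$, so $\int_{-\pi}^{\pi}\kappa_0\ge1/(lb)$. Therefore $\kappa=\kappa_0/\int_{-\pi}^\pi\kappa_0$ has mass at most $2\pi lb4^{-b}\le\epsilon$ outside $[-w,w]$. Define
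$$Jg(\cos\theta)=\int_{-\pi}^{\pi}g(\cos(\theta-s))\,\kappa(s)\dd s .$$
The right hand side is an even trigonometric polynomial of degree at most $k$, so $Jg$ is an algebraic polynomial of degree at most $k$. Item (2) follows from $|\cos(\theta-s)-\cos\theta|\le|s|$. Item (1) holds with $\lambda=\int_{-\pi}^\pi\kappa(s)\cos s\dd s\ge(1-\epsilon)\cos w-\epsilon\ge\frac12$.
\end{proof}

\subsection{A halving argument}
Let $\Tube_r:=\{z\in\C^m\mid |\mathrm{Im}\,z_j|<r \text{ for all } j\}$. We show that a bounded holomorphic function on $\Tube_r$ is close, on any finite subset of the cube, to a polynomial whose degree depends only logarithmically on $m$ and on the number of points.

\begin{proposition}\label{P_reduction}
There is an absolute constant $C_0$ with the following property. Let $L\ge2$ be an integer, let $m\le e^L$ and let $e^{-L}\le r\le1$. Suppose $F$ is holomorphic on $\Tube_r$, real on $\R^m$, and $|F|\le1$. Then for every $X\subset[-1,1]^m$ with $\card X\le e^L$ there is a polynomial $Q$ of total degree at most $C_0L^3/r$ such that
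$$\max_{x\in X}|F(x)-Q(x)|\le2e^{-L^2}.$$
\end{proposition}

\begin{proof}
{\em Step 1: notation.} Set
$$w=r/8,\qquad \gamma=\frac1{41L},\qquad \epsilon=2^{-41L},$$
so that $\epsilon^\gamma=\frac12$. Let $J$, $k$ and $\lambda$ be given by Lemma \ref{L_smoothing}. Then $k\le CL/r$, and so $D:=(60L^2+8L)k$ is at most $C_0L^3/r$.

Say that $\nu:X\to\R$ has {\em order} $D'$ if it annihilates all polynomials of total degree at most $D'$. By Lemma \ref{L_duality}, it suffices to show that $|\nu(F)|\le2e^{-L^2}$ whenever $\nu$ has order $D$ and $\|\nu\|_1\le1$.

The function $G(z)=F(z/\lambda)$ is holomorphic and bounded by $1$ on $\Tube_{r/2}$. By Cauchy's estimates,
\begin{equation}\label{E_Cauchy}
|\partial^\beta G|\le M:=(32L/r)^{8L}\quad\text{on }\Tube_{r/4},\qquad|\beta|\le8L .
\end{equation}
Call $\psi=(\psi_1,\dots,\psi_m)$ {\em admissible} if each $\psi_j:[-1,1]\to[-1,1]$ is $1$-Lipschitz. For such $\psi$ put $U_\psi(x):=(J\psi_1(x_1),\dots,J\psi_m(x_m))$, and define
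$$I(\nu,\beta,\psi):=\sum_{x\in X}\nu(x)\,(\partial^\beta G)(U_\psi(x)),\qquad \Phi(\nu):=\sum_{x\in X}|\nu(x)|^\gamma .$$
If every $\psi_j$ is the identity, then $U_\psi(x)=\lambda x$ and $I(\nu,0,\psi)=\nu(F)$.

\smallskip
{\em Step 2: halving.} Suppose $\nu$ has order $D'\ge60L^2k$, $\psi$ is admissible and $|\beta|<8L$. We claim that there are $\nu'$ of order $D'-k$ with $|\nu'|\le|\nu|$, an admissible $\psi'$, and $\beta'$ with $|\beta'|=|\beta|+1$, such that
\begin{equation}\label{E_step}
\Phi(\nu')\le\tfrac34\Phi(\nu)\quad\text{and}\quad
|I(\nu,\beta,\psi)|\le M2^{-60L^2}\|\nu\|_1+4m\,|I(\nu',\beta',\psi')| .
\end{equation}

For each $j$, let $c_j\in[-1,1]$ be a median of the numbers $\psi_j(x_j)$, $x\in X$, with respect to the weights $|\nu(x)|^\gamma$. Thus each of the sets $\{x\mid\psi_j(x_j)\le c_j\}$ and $\{x\mid\psi_j(x_j)\ge c_j\}$ has weight at least $\Phi(\nu)/2$. Let $\psi_j^0$ be the truncation of $\psi_j$ to the range $[c_j-w,c_j+w]$. Then $\psi^0$ is admissible, and
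$$\psi_j-\psi_j^0=2g_j^+-2g_j^-,\qquad\text{where}\quad g_j^\pm:=\tfrac12\max\bigl(0,\pm(\psi_j-c_j)-w\bigr).$$
Both $g_j^\pm$ and the polynomials $\chi_j^\pm:=Jg_j^\pm$ take values in $[0,1]$. Define $\nu_j^\pm(x):=\chi_j^\pm(x_j)\nu(x)$. This has order $D'-k$, and $|\nu_j^\pm|\le|\nu|$.

If $\psi_j(x_j)\le c_j$, then $g_j^+$ vanishes within distance $w$ of $x_j$, so $\chi_j^+(x_j)\le\epsilon$. Passing from $\nu$ to $\nu_j^+$ therefore multiplies the weight of each such $x$ by at most $\epsilon^\gamma=\frac12$, and increases no weight. It follows that $\Phi(\nu_j^+)\le\frac34\Phi(\nu)$. The same argument applies to $\nu_j^-$.

Next, $\psi^s:=(1-s)\psi^0+s\psi$ is admissible for $0\le s\le1$, and $U_{\psi^s}=(1-s)U_{\psi^0}+sU_\psi$. Write $\beta^j$ for $\beta$ with its $j$th entry raised by one. Integrating along this segment gives
\begin{equation}\label{E_segment}
I(\nu,\beta,\psi)=I(\nu,\beta,\psi^0)+2\sum_{j=1}^m\int_0^1\bigl(I(\nu_j^+,\beta^j,\psi^s)-I(\nu_j^-,\beta^j,\psi^s)\bigr)\dd s .
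\end{equation}
To estimate the first term, note that $u=U_{\psi^0}(x)$ satisfies $\|u-c\|_\infty\le w$, because $J$ is positive and $J1=1$. By \eqref{E_Cauchy}, the function $\zeta\mapsto\partial^\beta G(c+\zeta(u-c))$ is holomorphic and bounded by $M$ for $|\zeta|<2$. Hence the Taylor polynomial $T$ of $\partial^\beta G$ at $c$, of total degree $60L^2$, satisfies $|\partial^\beta G(u)-T(u)|\le M2^{-60L^2}$. The polynomial $T\circ U_{\psi^0}$ has total degree at most $60L^2k$, so $\nu$ annihilates it. Thus
$$|I(\nu,\beta,\psi^0)|\le M2^{-60L^2}\|\nu\|_1.$$
Now choose $j$, the sign and $s$ to maximize $|I(\nu_j^\pm,\beta^j,\psi^s)|$. With this choice of $(\nu',\beta',\psi')$, \eqref{E_step} follows from \eqref{E_segment}.

\smallskip
{\em Step 3: iteration.} Start with $\nu$ of order $D$ and $\|\nu\|_1\le1$, with $\beta=0$, and with each $\psi_j$ equal to the identity. By the choice of $D$, Step 2 can be applied $8L$ times. Let $\nu^*$ be the final functional. Using \eqref{E_Cauchy} for the last term, we obtain
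$$|\nu(F)|\le(4m)^{8L}M\bigl(2^{-60L^2}+\|\nu^*\|_1\bigr).$$
Since $128L\le e^{3L}$, we have $(4m)^{8L}M=(128Lm/r)^{8L}\le e^{40L^2}$. Also $2^{-60L^2}\le e^{-41L^2}$. Finally, $\Phi(\nu)\le\card X\le e^L$ and $(3/4)^8\le e^{-2}$, so $\Phi(\nu^*)\le e^{-L}$. As $\gamma\le 1$, this gives
$$\|\nu^*\|_1\le\Phi(\nu^*)^{1/\gamma}\le e^{-41L^2}.$$
Hence $|\nu(F)|\le2e^{-L^2}$, and the proposition follows.
\end{proof}

\section{Main Result: polynomial shape functions for \texorpdfstring{$K$}{K}}
\label{S_Main}

\subsection{Shepard functions}
We first build a partition of unity on $K$ to which Proposition \ref{P_reduction} applies.

\begin{lemma}\label{L_Shepard}
There is an absolute constant $C_1\ge100$ for which the following holds. Let $\ell>0$, let $L\ge3$ be an integer, and let $\Xi\subset K$ be nonempty with $\card\Xi\le e^L$. Then there are continuous functions $\varphi_\xi\ge0$ on $K$, $\xi\in\Xi$, with $\sum_\xi\varphi_\xi=1$, such that
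\begin{enumerate}
\item if $x\in K$ and $\xi,\zeta\in\Xi$ satisfy $\rho(x,\zeta)\le\frac1{100\ell}$ and $\rho(\zeta,\xi)>\frac1\ell$, then $\varphi_\xi(x)\le e^{-3L}$;
\item on any set of at most $e^L$ points of $K$, each $\varphi_\xi$ can be approximated within $e^{-3L}$ by an element of $\Pol_{C_1\ell L^4}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For each unordered pair of points of $\Xi$ at distance greater than $1/\ell$, take a polynomial from Lemma \ref{L_separation}. Add the zero polynomial, so that the list is not empty. We obtain a map $t=(t_1,\dots,t_m):K\to[-1,1]^m$, with $t_j\in\Pol_{7\ell}$ and $m\le e^{2L}$. Define
$$W_\xi(z):=\Bigl(\sum_{j=1}^m\cosh\bigl(18L(z_j-t_j(\xi))\bigr)\Bigr)^{-1},\qquad
F_\xi:=\frac{W_\xi}{\sum_{\zeta\in\Xi}W_\zeta},\qquad \varphi_\xi:=F_\xi\circ t .$$
The functions $\varphi_\xi$ are positive and sum to one.

In the situation of item (1), inequality \eqref{E_Markov} gives $\|t(x)-t(\zeta)\|_\infty\le0.07$. Since $\|t(\zeta)-t(\xi)\|_\infty\ge\frac12$, we also have $\|t(x)-t(\xi)\|_\infty\ge0.43$. Therefore
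$$\varphi_\xi(x)\le\frac{W_\xi(t(x))}{W_\zeta(t(x))}\le2m\,e^{-0.36\cdot18L}\le2e^{-4L}\le e^{-3L}.$$

For item (2), put $r=1/(36L)$. The sector $\Sigma=\{z\ne 0\mid|\arg z|<\pi/4\}$ is closed under sums and reciprocals. For real $u,v$ with $|v|<\pi/4$, it contains $\cosh(u+iv)=\cosh u\cos v+i\sinh u\sin v$. So each $W_\zeta$ is holomorphic on $\Tube_r$ with values in $\Sigma$, and
$$\Bigl|\sum_\zeta W_\zeta\Bigr|\ge\sum_\zeta\mathrm{Re}\,W_\zeta\ge|W_\xi|/\sqrt2 .$$
Thus $F_\xi/2$ is holomorphic and bounded by $1$ on $\Tube_r$. Since $36L\le e^{2L}$, Proposition \ref{P_reduction} applies with $2L$ in place of $L$, and with $X$ the image of the given set under $t$. It provides a polynomial $Q$ of degree at most $288C_0L^4$ with $|F_\xi-Q|\le4e^{-4L^2}\le e^{-3L}$ on $X$. The required approximant is $Q\circ t$.
\end{proof}

\subsection{Counting separated points}
To use Lemma \ref{L_Shepard} with $L$ of order $\log n$, we need dense sets of polynomial cardinality. The lemma itself supplies them.

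\begin{lemma}\label{L_counting}
There is $C=C(d)$ so that, if $\ell\ge2$ and the points of $Z\subset K$ are at mutual distances greater than $1/\ell$, then $\card Z\le C(\ell\log^4\ell)^d$.
\end{lemma}

\begin{proof}
We may assume $1\le N=\card Z<\infty$. Apply Lemma \ref{L_Shepard} with $\Xi=Z$ and $L=\max(3,\lceil\log N\rceil)$. For distinct $\xi,\zeta\in Z$ we have $\varphi_\xi(\zeta)\le e^{-3L}$, and hence $\varphi_\zeta(\zeta)\ge1-e^{-2L}$. Choose $Q_\xi\in\Pol_{C_1\ell L^4}$ within $e^{-3L}$ of $\varphi_\xi$ on $Z$. For each $\zeta\in Z$,
$$\sum_{\xi\in Z}|Q_\xi(\zeta)-\mathbf{1}_\xi(\zeta)|\le3e^{-2L}<1 .$$
So the matrix $(Q_\xi(\zeta))$ is invertible and the $Q_\xi$ are linearly independent. It follows that
$$N\le(C_1\ell L^4+1)^d .$$
Because $L^4\le C(d)N^{1/(2d)}$, this inequality first gives $N\le C(d)\ell^{2d}$. Hence $L\le C(d)\log\ell$, and a second use of the inequality completes the proof.
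\end{proof}

\subsection{Construction of the shape functions}

\begin{theorem}\label{T_shape}
For $d\ge1$ and $A>0$ there is $C=C(d,A)\ge5$ with the following property. Let $K\subset\R^d$ be nonempty and compact, let $n\ge2$, and put $\delta_n:=Cn^{-1}\log^4n$. There are a set $\Xi\subset K$ with $\card\Xi\le Cn^d$ and polynomials $a(\xi,\cdot)\in\Pol_n$, $\xi\in\Xi$, such that for all $x\in K$,
$$a(\xi,x)\ge0,\qquad\sum_{\xi\in\Xi}a(\xi,x)=1,\qquad\sum_{\xi\in\Xi\setminus B(x,\delta_n)}a(\xi,x)\le n^{-A}.$$
\end{theorem}

\begin{proof}
Let $L=\lceil C_2\log n\rceil$, where $C_2=C_2(d,A)\ge5$ is fixed below, and put $\ell=n/(2C_1L^4)$. Taking $C$ large, we have $\delta_n\ge1/\ell$. If $1/\ell\ge\pi$, a single point $\xi$ and $a(\xi,\cdot)=1$ will do. So assume $\ell>1/\pi$.

Let $\Xi$ be a maximal subset of $K$ with mutual distances greater than $1/(200\ell)$. Since $2\le200\ell\le n$, we have $\log(200\ell)\le L$. Lemma \ref{L_counting} then gives $\card\Xi\le C_3n^d$, where $C_3$ depends only on $d$. Fix $C_2$ so that, for all $n\ge2$,
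$$C_3n^d\le e^L,\qquad(n+1)^d+1\le e^L,\qquad5e^{-2L}\le n^{-A}.$$

Apply Lemma \ref{L_Shepard} with $2\ell$ in place of $\ell$, and write $\eta=e^{-3L}$. By maximality, each $x\in K$ has a point $\zeta\in\Xi$ with $\rho(x,\zeta)\le1/(200\ell)$. If $\rho(x,\xi)>\delta_n$, then $\rho(\zeta,\xi)>1/(2\ell)$, and so $\varphi_\xi(x)\le\eta$. Moreover $2C_1\ell L^4=n$ and $\dim\Pol_n+1\le e^L$. Hence item (2) of Lemma \ref{L_Shepard} and Lemma \ref{L_duality} provide $Q_\xi\in\Pol_n$ with $\|\varphi_\xi-Q_\xi\|\le\eta$ on all of $K$.

It remains to restore the sum and the sign. With $N=\card\Xi$, define
$$\tilde Q_\xi:=Q_\xi-\frac1N\Bigl(\sum_{\zeta\in\Xi}Q_\zeta-1\Bigr),\qquad a(\xi,\cdot):=\frac{\tilde Q_\xi+2\eta}{1+2\eta N}.$$
Then $\sum_\xi\tilde Q_\xi=1$ and $\|\varphi_\xi-\tilde Q_\xi\|\le2\eta$. So the $a(\xi,\cdot)$ sum to one, and $0\le a(\xi,\cdot)\le\varphi_\xi+4\eta$. The sum over $\xi\notin B(x,\delta_n)$ is at most $5\eta N\le5e^{-2L}\le n^{-A}$.
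\end{proof}

\section{Application to polynomial approximation and norming sets}
\label{S_Applications}

Throughout this section $K\subset\R^d$ is an arbitrary nonempty compact set, and $\delta_n$ is the radius from Theorem \ref{T_shape}. The condition $C\ge5$ ensures that $n\delta_n\ge1$.

\subsection{The direct theorem}
Let $\omega(f,t):=\sup\{|f(x)-f(y)|\mid\rho(x,y)\le t\}$.

\begin{theorem}\label{T_Jackson}
For $A>0$ and $n\ge2$ there is a positive linear operator $S_n:C(K)\to\Pol_n$ with $S_n1=1$ such that, for all $f\in C(K)$ and $x\in K$,
$$|f(x)-S_nf(x)|\le\sup_{y\in B(x,\delta_n)}|f(x)-f(y)|+n^{-A}\omega(f,\pi).$$
In particular, if $0<\alpha\le1$ and $\omega(f,t)\le t^\alpha$ for all $t>0$, then
$$E_n(f)\le C(d)\Bigl(\frac{\log^4n}{n}\Bigr)^\alpha .$$
\end{theorem}

\begin{proof}
Put $S_nf=\sum_\xi f(\xi)a(\xi,\cdot)$. Then $f(x)-S_nf(x)=\sum_\xi a(\xi,x)(f(x)-f(\xi))$, and we split this sum according to whether $\xi\in B(x,\delta_n)$. For the last assertion, take $A=1$.
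\end{proof}

\begin{remark}
By Kantorovich duality, the case $\alpha=1$ has an equivalent form. Two probability measures on $K$ with the same moments up to degree $n$ are within $C(d)n^{-1}\log^4n$ of each other in the $1$-Wasserstein distance of $\rho$.
\end{remark}

\subsection{Higher order smoothness}
A general compact set need not contain any arithmetic progressions, so we describe finite differences by their action on polynomials. Let $s,t>0$. A {\em stencil of order $s$ and radius $t$} is a finitely supported $\mu$, with support in some ball $B(x,t)$, such that
$$\|\mu\|_1\le1\qquad\text{and}\qquad|\mu(p)|\le\bigl((k+1)t\bigr)^s\|p\|\quad\text{for all }k\ge0,\ p\in\Pol_k .$$
Let $\omega_s(f,t)$ be the supremum of $|\mu(f)|$ over all such stencils. It is nondecreasing in $t$.

For example, if $\rho(x,y)\le t$, then $\frac12(\mathbf{1}_x-\mathbf{1}_y)$ is a stencil of order $1$ and radius $t$, by \eqref{E_Markov}. Hence $\omega(f,t)\le2\omega_1(f,t)$. On $[-1,1]$ and for integer $s$, the $s$th difference of $f(\cos\theta)$ with step $t/s$, divided by $2^s$, is a stencil of order $s$ and radius $t$.

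\begin{theorem}\label{T_higher}
Let $s>0$, and let $\delta_n$ correspond to $A=s$. For $f\in C(K)$ and $n\ge2$,
\begin{align}
E_{2n}(f)&\le3\,\omega_s(f,\delta_n),\label{E_direct}\\
\omega_s(f,1/n)&\le C(s)\,n^{-s}\Bigl(\|f\|+\sum_{0\le j\le\log_2n}2^{js}E_{2^j}(f)\Bigr).\label{E_inverse}
\end{align}
\end{theorem}

\begin{proof}
By Lemma \ref{L_duality}, $E_{2n}(f)=\nu(f)$ for some finitely supported $\nu$ which annihilates $\Pol_{2n}$ and has $\|\nu\|_1\le1$. The functionals $\nu_\xi:=a(\xi,\cdot)\nu$ annihilate $\Pol_n$ and sum to $\nu$, and $\sum_\xi\|\nu_\xi\|_1\le1$. Write $\nu_\xi=\mu_\xi+\tau_\xi$, where $\mu_\xi$ is the restriction of $\nu_\xi$ to $B(\xi,\delta_n)$. Locality gives $\sum_\xi\|\tau_\xi\|_1\le n^{-s}$. Hence the numbers $M_\xi:=\|\mu_\xi\|_1+\delta_n^{-s}\|\tau_\xi\|_1$ satisfy
$$\sum_\xi M_\xi\le1+(n\delta_n)^{-s}\le2.$$

Let $p\in\Pol_k$. If $k\le n$, then $|\mu_\xi(p)|=|\tau_\xi(p)|\le M_\xi\delta_n^s\|p\|$. If $k>n$, then $|\mu_\xi(p)|\le M_\xi\|p\|$ and $(k+1)\delta_n\ge1$. So $\mu_\xi$ is $M_\xi$ times a stencil of order $s$ and radius $\delta_n$, and therefore
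$$E_{2n}(f)\le2\omega_s(f,\delta_n)+n^{-s}\|f\|.$$
For each $x\in K$, the functional $n^{-s}\mathbf{1}_x$ is also such a stencil. Thus $n^{-s}\|f\|\le\omega_s(f,\delta_n)$, which proves \eqref{E_direct}.

For \eqref{E_inverse} we use Bernstein's telescoping argument. Let $p_j\in\Pol_{2^j}$ be a best approximant to $f$, and let $2^l\le n<2^{l+1}$. If $\mu$ is a stencil of order $s$ and radius $1/n$, then
\begin{align*}
|\mu(f)|&\le|\mu(f-p_l)|+\sum_{j=1}^l|\mu(p_j-p_{j-1})|+|\mu(p_0)|\\
&\le E_{2^l}(f)+2\sum_{j=1}^l(2^{j+1}/n)^sE_{2^{j-1}}(f)+2(2/n)^s\|f\| ,
\end{align*}
and the result follows.
\end{proof}

\begin{corollary}\label{C_order}
If $0<\alpha<s$ and $f\in C(K)$, then
$$E_n(f)=O(n^{-\alpha})\ \Longrightarrow\ \omega_s(f,t)=O(t^\alpha)\ \Longrightarrow\ E_n(f)=O\bigl((n^{-1}\log^4n)^\alpha\bigr).$$
\end{corollary}

Taking $s=1$ gives the first implication in \eqref{E_main}. The second is contained in Theorem \ref{T_Jackson}.

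\subsection{Norming sets and local polynomial reproductions}
For a nonempty finite set $Y\subset K$, let $h_Y:=\max_{x\in K}\min_{y\in Y}\rho(x,y)$ be its fill distance. Inequality \eqref{E_Markov} shows, as is well known (see \cite{PiV}), that
\begin{equation}\label{E_norming}
h_Y\le\frac1{2n}\quad\Longrightarrow\quad\|p\|\le2\max_Y|p|\quad\text{for all }p\in\Pol_n .
\end{equation}
The shape functions provide a converse. They also localize the weights which duality produces from \eqref{E_norming}.

\begin{proposition}\label{P_norming}
Let $A>0$ and $n\ge2$, and let $\delta_n$ correspond to the exponent $A+2$.
\begin{enumerate}
\item If $\|p\|\le n^A\max_Y|p|$ for all $p\in\Pol_n$, then $h_Y\le2\delta_n$.
\item If $h_Y\le1/(4n)$, there is $u:Y\times K\to\R$ such that, for all $x\in K$ and $p\in\Pol_n$,
$$\sum_{y\in Y}u(y,x)p(y)=p(x),\qquad\sum_{y\in Y}|u(y,x)|\le3,\qquad\sum_{y\in Y\setminus B(x,2\delta_n)}|u(y,x)|\le n^{-A}.$$
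\end{enumerate}
\end{proposition}

\begin{proof}
For $x\in K$, let $b_x:=\sum_{\xi\in\Xi\cap B(x,\delta_n)}a(\xi,\cdot)\in\Pol_n$. Then $0\le b_x\le1$ and $b_x(x)\ge\frac34$, while $b_x\le n^{-A-2}$ outside $B(x,2\delta_n)$. If some ball $B(x,2\delta_n)$ missed $Y$, the hypothesis of (1) would give $\frac34\le n^{-2}$, which is false.

For (2), apply \eqref{E_norming} to $\Pol_{2n}$. By the Hahn--Banach theorem, there are weights $c(y,x)$ with $\sum_y|c(y,x)|\le2$ and $\sum_yc(y,x)q(y)=q(x)$ for all $q\in\Pol_{2n}$. Taking $q=b_xp$ shows that $u(y,x):=c(y,x)b_x(y)/b_x(x)$ has the stated properties.
\end{proof}

\begin{remark}
The Lagrange polynomials for Fekete points of degree $n$ have norm one. So these points are $\pi/(2n)$-separated, as is known, and they satisfy the hypothesis of item (1) with $A=2d$. Their fill distance is therefore $O(n^{-1}\log^4n)$ on every compact set. For the sphere, ball and simplex, the sharp order $1/n$ is established in \cite{BLW}.
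\end{remark}

\section{A compact set on which a logarithm is needed}
\label{S_Example}

The example imitates the parity function on $\{0,1\}^m$. Any two vertices of this cube are separated in degree one, but parity is orthogonal to all polynomials of degree less than $m$. We reproduce this behavior in $\R^3$, with $n_m:=4^m$ as the unit of degree.

\subsection{An arrangement of lines}
The lines below are arranged as in Kemperman's identity, which expresses a mixed difference through directional differences; see \cite[Chapter 5]{BS}.

\begin{lemma}\label{L_block}
Let $m\ge2$ and $n=n_m$. There is a compact set $Y_m\subset\R^3$, contained in a union of $2^m$ lines, with points $v_S\in Y_m$ indexed by $S\subset\{1,\dots,m\}$, such that
\begin{enumerate}
\item for each $i\le m$ there is a polynomial $q_i$ of degree at most $2n$, with $|q_i|\le1$ on $Y_m$, such that $q_i(v_S)=\frac12$ if $i\in S$ and $q_i(v_S)=0$ otherwise;
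\item every polynomial $p$ of degree at most $mn/3$ satisfies
$$\Bigl|2^{-m}\sum_S(-1)^{|S|}p(v_S)\Bigr|\le(0.91)^{mn}\max_{Y_m}|p| .$$
\end{enumerate}
\end{lemma}

\begin{proof}
Choose nonzero $c_1,\dots,c_m\in\R^2$ such that $\sum_i\varepsilon_ic_i$ and $\sum_i\varepsilon_ic_i/i$ are linearly independent whenever $\varepsilon\in\{-1,0,1\}^m$ has at least two nonzero entries. A generic choice works, since the determinant of these two vectors is $\sum_{i<j}\varepsilon_i\varepsilon_j(\frac1j-\frac1i)\det(c_i,c_j)$, a nonzero polynomial in the $c_i$. Put $R=3^n$ and
$$w_S(u):=\sum_{i\in S}\Bigl(1-\frac ui\Bigr)c_i,\qquad\Gamma_S(u):=(u,w_S(u))\in\R\times\R^2,$$
and define
$$v_S:=\Gamma_S(0),\qquad Y_m:=\bigcup_S\Gamma_S\bigl(\{0\}\cup[R,2R]\bigr).$$
Note that $\Gamma_S(j)=\Gamma_{S\triangle\{j\}}(j)$ for $j=1,\dots,m$.

We begin with (2). Normalize so that $|p|\le1$ on $Y_m$, and let $g(u):=\sum_S(-1)^{|S|}p(\Gamma_S(u))$. Pairing $S$ with $S\triangle\{j\}$ shows that $g(j)=0$ for $j=1,\dots,m$. Thus $\tilde g(u):=g(u)/\prod_{j}(u-j)$ is a polynomial of degree at most $mn/3$, and it is bounded by $2^m(R-m)^{-m}$ on $[R,2R]$. By the extremal property of the Chebyshev polynomials, $|\tilde g(0)|$ is at most $(3+\sqrt8)^{mn/3}$ times this bound. Since $m/(R-m)\le2^{-n}$, we get
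$$2^{-m}|g(0)|\le\frac{m!\,6^{mn/3}}{(R-m)^{m}}\le\Bigl(\frac{6^{1/3}}2\Bigr)^{mn}\le(0.91)^{mn}.$$

For (1), fix $i$. Let $f_S(u)=1-u/i$ if $i\in S$, and $f_S=0$ otherwise. These functions agree where the lines meet: $f_S(j)=f_{S\triangle\{j\}}(j)$ for all $j$. We construct a polynomial $P$ of degree at most $n$ with $P\circ\Gamma_S=f_S$ for every $S$.

For $T\ne S$ there is an affine function $\Lambda_{T,S}$ on $\R^3$ with $\Lambda_{T,S}\circ\Gamma_T=0$ and
$$\Lambda_{T,S}(\Gamma_S(u))=\begin{cases}1-u/j,&S\triangle T=\{j\},\\ 1,&|S\triangle T|\ge2 .\end{cases}$$
Indeed, $w_S(u)-w_T(u)=\sum_j\varepsilon_jc_j-u\sum_j\varepsilon_jc_j/j$, with $\varepsilon_j=\pm1$ on $S\triangle T$ and $\varepsilon_j=0$ elsewhere. By the choice of the $c_j$, we may take $\Lambda_{T,S}(u,y)=\phi(y-w_T(u))$ for a suitable linear functional $\phi$ on $\R^2$.

Enumerate the subsets as $S_1,\dots,S_{2^m}$, and put $P_1(u,y)=f_{S_1}(u)$. Suppose $P_k$ has the prescribed values on the first $k$ lines, and let $S=S_{k+1}$. The polynomial $f_S-P_k\circ\Gamma_S$ vanishes at each $j$ for which $S\triangle\{j\}$ is among $S_1,\dots,S_k$. It is therefore divisible by $\prod_{l\le k}\Lambda_{S_l,S}\circ\Gamma_S$. Let $H$ be the quotient. Then
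$$P_{k+1}(u,y):=P_k(u,y)+H(u)\prod_{l\le k}\Lambda_{S_l,S}(u,y)$$
has the prescribed values on the first $k+1$ lines, and $\deg P_{k+1}\le\max(1,\deg P_k)+k$. So $P:=P_{2^m}$ has degree at most $1+2^m(2^m-1)/2\le n$.

Finally, set $q_i(u,y):=\frac12P(u,y)\bigl(1-\frac{2u}{3R}\bigr)^n$. It takes the stated values at the points $v_S$. At $\Gamma_S(u)$ with $R\le u\le2R$, it is bounded by $\frac12\cdot2R\cdot3^{-n}=1$.
\end{proof}

\subsection{Assembling the example}

\begin{theorem}\label{T_example}
There is a compact set $K\subset\R^3$ such that, for each $0<\alpha\le1$, some $f\in\Lip_\alpha(\rho)$ satisfies
$$\limsup_{n\to\infty}\Bigl(\frac n{\log n}\Bigr)^\alpha E_n(f)>0 .$$
\end{theorem}

\begin{proof}
We place affine copies $K_m$ of $Y_m$, $m\ge2$, in shrinking Euclidean balls about the origin. Let $r_1=1$, and suppose that $K_2,\dots,K_{m-1}$ and $r_{m-1}$ have been chosen. These sets lie in a union of fewer than $2^m$ lines. Choose $z_m$ off these lines, with $0<|z_m|<r_{m-1}$. A product of affine functions gives a polynomial $Z_m$ of degree at most $2^m$ which vanishes at $0$ and on these lines, and has $Z_m(z_m)=1$.

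Let $K_m=A_m(Y_m)$, where the invertible affine map $A_m$ is chosen so that $K_m\subset\{|x|<r_{m-1}\}$ and $\frac12\le Z_m\le2$ on $K_m$. With $q_i$ from Lemma \ref{L_block}, consider the polynomials
$$g_{m,0}:=\tfrac12Z_m,\qquad g_{m,i}:=\tfrac12Z_m\cdot(q_i\circ A_m^{-1}),\quad 1\le i\le m.$$
They have degree at most $3n_m$, they are bounded by $1$ on $K_m$, and they vanish at $0$ and on $K_2,\dots,K_{m-1}$. Choose $0<r_m\le r_{m-1}/2$ so that all of them are bounded by $\frac18$ on $\{|x|\le r_m\}$. This completes the induction. The set $K:=\{0\}\cup\bigcup_{m\ge2}K_m$ is compact, and $\|g_{m,i}\|\le1$ for all $m$ and $i$.

Write $v_{m,S}:=A_m(v_S)$. If $S\ne T$ and $i\in S\triangle T$, the values of $g_{m,i}$ at $v_{m,S}$ and $v_{m,T}$ differ by at least $\frac18$. If $m'>m$, the values of $g_{m,0}$ at $v_{m,S}$ and $v_{m',T}$ differ by at least $\frac18$. By \eqref{E_Markov},
$$\rho(v_{m,S},v_{m',T})\ge\frac1{24n_m}\qquad\text{whenever }m'\ge m\text{ and }(m,S)\ne(m',T).$$
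Define $f(v_{m,S}):=(-1)^{|S|}(24n_m)^{-\alpha}$. On these points, $|f(x)-f(y)|\le2\rho(x,y)^\alpha$. Since $\rho^\alpha$ is a metric, McShane's formula $f(x)=\inf_{v}\,(f(v)+2\rho(x,v)^\alpha)$, with $v$ running over the points $v_{m,S}$, extends $f$ to an element of $\Lip_\alpha(\rho)$.

Let $D=\lfloor mn_m/3\rfloor$, and let $p\in\Pol_D$ be a best approximant to $f$, so that $\|p\|\le2\|f\|$. Item (2) of Lemma \ref{L_block}, applied to $p\circ A_m$, gives
$$E_D(f)\ge2^{-m}\sum_S(-1)^{|S|}(f-p)(v_{m,S})\ge(24n_m)^{-\alpha}-2\|f\|(0.91)^{mn_m}.$$
For large $m$, the right hand side is at least $\frac12(24n_m)^{-\alpha}$. Since $\log D\le Cm$, we have $n_m\le CD/\log D$ with an absolute constant $C$, and the theorem follows.
\end{proof}

The same set serves in every dimension $d\ge3$, because neither $\rho$ nor $E_n$ changes when $\R^3$ is embedded in $\R^d$. A different choice of metric does not remove the loss.

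\begin{corollary}\label{C_nometric}
Let $K$ be as in Theorem \ref{T_example}, and let $0<\alpha\le1$. There is no metric $\sigma$ on $K$ whose Lipschitz functions are exactly the elements of
$$\mathcal{A}^\alpha:=\{f\in C(K)\mid E_n(f)=O(n^{-\alpha})\}.$$
\end{corollary}

\begin{proof}
Suppose that $\sigma$ is such a metric. The space $\mathcal{A}^\alpha$ is complete in the norm $\|f\|_{\mathcal{A}^\alpha}=\|f\|+\sup_{n\ge1}n^\alpha E_n(f)$. By the uniform boundedness principle, there is $M$ with
$$|g(x)-g(y)|\le M\sigma(x,y)\|g\|_{\mathcal{A}^\alpha}\qquad\text{for all }g\in\mathcal{A}^\alpha\text{ and }x,y\in K.$$
Given $x\ne y$, take $q$ from Lemma \ref{L_separation} with $\ell=2/\rho(x,y)$. Then $\|q\|_{\mathcal{A}^\alpha}\le2(14/\rho(x,y))^\alpha$, and so $\rho(x,y)^\alpha\le56M\sigma(x,y)$. Thus every element of $\Lip_\alpha(\rho)$ is Lipschitz for $\sigma$, and belongs to $\mathcal{A}^\alpha$. This contradicts Theorem \ref{T_example}.
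\end{proof}

\end{document}
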